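\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nil}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
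\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Coding information into all infinite sumsets in a dense set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every set $A$ of positive upper Banach density contains a sum $B_1+\dots+B_k$ of infinite sets, and a shift of all sums of at most $k$ distinct elements of a single infinite set. We ask whether $A$ can force these sets to contain information that $A$ lacks. For the first kind of sumset the answer is no, for every $k$: if $A$ does not compute $X$, then some solution, even together with $A$, does not compute $X$. For the second kind the answer is no exactly when $k\le5$. With six summands, there is a computable dense set all of whose solutions compute the halting problem. We can also avoid PA degree and preserve hyperimmunity. It follows that the Erd\H{o}s sumset theorems are not provable in $\WKL$ and imply neither weak K\"onig's lemma nor Ramsey's theorem for pairs. The proof forces with stationary random sets in place of Mathias reservoirs and uses the structure theory of multiple correlation sequences.
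\end{abstract}

\maketitle

\section{Introduction}

Suppose someone hands you a dense set $A\subseteq\N$ and asks for infinite sets $B$ and $C$ with $B+C\subseteq A$. Erd\H{o}s conjectured that such sets always exist. This is now known, but the proofs do not tell you how to find them. Could $A$ be designed so that every answer reveals something, such as the halting problem, which cannot be computed from $A$ itself?

Recall that the \emph{upper Banach density} of $A$ is the limit superior of $|A\cap I|/|I|$ over intervals $I$ whose lengths tend to infinity. Write $\FS_k(B)$ for the set of sums of exactly $k$ distinct elements of $B$, and $\FS_{\le k}(B)=\FS_1(B)\cup\dots\cup\FS_k(B)$.

\begin{theorem}[Kra, Moreira, Richter and Robertson]\label{thm:kmrr}
Suppose $A\subseteq\N$ has positive upper Banach density and $k\ge1$.
\begin{enumerate}
\item There are infinite sets $B_1,\dots,B_k$ with $B_1+\dots+B_k\subseteq A$.
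\item There are $t\in\N$ and an infinite set $B$ with $t+\FS_{\le k}(B)\subseteq A$.
\end{enumerate}
\end{theorem}

For $k=2$ these are Erd\H{o}s's $B+C$ and $B+B+t$ conjectures, proved in \cite{MRR} and \cite{KMRR2}. Part (1) in general is from \cite{KMRR1}. Part (2), from \cite{KMRR3}, is the \emph{density finite sums theorem}, the density analogue of Hindman's theorem. Our main theorem says that nothing can be coded into the solutions of (1), or into those of (2) when $k\le5$.

\begin{theorem}\label{thm:main}
Suppose $A\subseteq\N$ has positive upper Banach density and does not compute $X$.
\begin{enumerate}
\item For every $k$ there are infinite sets $B_1,\dots,B_k$ such that $B_1+\dots+B_k\subseteq A$ and $A\oplus B_1\oplus\dots\oplus B_k$ does not compute $X$.
\item There are $t\in\N$ and an infinite set $B$ such that $t+\FS_{\le5}(B)\subseteq A$ and $A\oplus B$ does not compute $X$.
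\end{enumerate}
\end{theorem}

Our starting point is the work of Harrison-Trainor, Liu and Lutz \cite{HLL}, who found a density version of Seetapun's theorem \cite{SS}: no uncomputable set is computed by all infinite subsets of a set of positive lower density. In their theorem $A$ is allowed to compute $X$. For sumsets this is too much to ask, since every hyperarithmetic set can then be coded (Proposition~\ref{prop:hyp}).

Partition theorems might lead one to expect the opposite of Theorem~\ref{thm:main}. The halting problem can be coded into a computable instance of Ramsey's theorem for triples \cite{J72} or of Hindman's theorem \cite{BHS}, even when the latter is restricted to sums of at most two elements \cite{CKLZ}. We know of no earlier work on what can be coded into Theorem~\ref{thm:kmrr}.

\subsection*{Avoiding PA degree}

The proof gives more than cone avoidance. A \emph{completion} of a partial function $f\colon\N\to\{0,1\}$ is a total $\{0,1\}$-valued function extending it. A function $g\colon\N\to\N$ is \emph{$O$-hyperimmune} if no $O$-computable function is everywhere at least $g$.

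\begin{theorem}\label{thm:general}
Suppose $A\le_T O$ has positive upper Banach density. Let $f_0,f_1,\dots$ be partial functions with no $O$-computable completions, and let $g_0,g_1,\dots$ be $O$-hyperimmune. Then each of the two problems in Theorem~\ref{thm:main} has a solution whose join with $O$ computes no completion of any $f_i$, and relative to which every $g_i$ remains hyperimmune.
\end{theorem}

Theorem~\ref{thm:main} is the case where $O=A$ and $f_0$ is the characteristic function of $X$. Taking $f_0$ to be a universal partial computable $\{0,1\}$-valued function gives PA avoidance. The two can thus be treated together here, which is not possible in the setting of \cite{HLL}. We obtain the following placement outside the five standard systems of reverse mathematics.

\begin{corollary}\label{cor:rm}
There is an $\omega$-model of $\RCA$ in which Theorem~\ref{thm:kmrr}(1) holds for all $k$ and Theorem~\ref{thm:kmrr}(2) holds for $k\le5$, but weak K\"onig's lemma and stable Ramsey's theorem for pairs both fail. Neither part of Theorem~\ref{thm:kmrr} is provable in $\WKL$ for any $k\ge2$.
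\end{corollary}

\subsection*{Six summands}

The number five in Theorem~\ref{thm:main} cannot be improved.

\begin{theorem}\label{thm:six}
There is a computable set $A$ of positive lower density such that whenever $k\ge6$, $t\in\Z$ and $B\subseteq\N$ is infinite with $t+\FS_k(B)\subseteq A$, the set $B$ computes $0'$.
\end{theorem}

The proof relativizes. So the density finite sums theorem has cone avoidance if and only if $k\le5$, and for $k\ge6$ each of its $\omega$-models is closed under the Turing jump.

\section{Preliminaries}

\subsection{Notation}

For a finite set $\tau\subseteq\Z$, let $i\tau$ be the set of sums of $i$ elements of $\tau$, \emph{with repetition allowed}. In particular $0\tau=\{0\}$. We use the same letter for a finite increasing sequence and its range. A \emph{system} is an invertible measure preserving transformation of a probability space, not necessarily ergodic.

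\subsection{Nilsequences}

A \emph{nilsequence} on $\Z^d$ is a uniform limit of functions $n\mapsto F(\theta(n)x)$, where $x$ lies in a compact nilmanifold $G/\Gamma$, $\theta\colon\Z^d\to G$ is a homomorphism and $F$ is continuous and real valued. Nilsequences form an algebra closed under affine substitutions. Each nilsequence $\varphi$ has a \emph{mean} $\E\varphi$, the limit of its averages along any F\o lner sequence. A nonnegative nilsequence of mean zero vanishes. See \cite[Sections 1 and 2]{Lei}.

A bounded function $K$ on $\Z^d$ is \emph{null} if the averages of $|K|$ tend to zero along every F\o lner sequence. If $\kappa$ is a nilsequence and $K-\kappa$ is null, then $\kappa$ is unique and we call it the \emph{nil part} of $K$. We use the following extension of a theorem of Bergelson, Host and Kra \cite{BHK}.

\begin{theorem}[Leibman {\cite[Theorem 0.1]{Lei}}]\label{thm:leibman}
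For any system $(Y,\nu,R)$, measurable sets $C_1,\dots,C_r$ and polynomials $p_1,\dots,p_r\colon\Z^d\to\Z$, the function $n\mapsto\nu(R^{-p_1(n)}C_1\cap\dots\cap R^{-p_r(n)}C_r)$ has a nil part.
\end{theorem}

Let $\Nil_d$ be the compactification of $\Z^d$ whose continuous functions are the nilsequences, and let $\lambda_d$ be the Baire probability measure on it representing the mean. Write $\Nil=\Nil_1$ and $\lambda=\lambda_1$. These spaces are not metrizable, but each construction below factors through a metrizable quotient. The following facts come directly from the definitions.

\begin{enumerate}[(N1)]
\item If $K_1,\dots,K_r$ have nil parts $\kappa_1,\dots,\kappa_r$ and $\Psi$ is continuous, then $\Psi(K_1,\dots,K_r)$ has nil part $\Psi(\kappa_1,\dots,\kappa_r)$. The nil part of a nonnegative function is nonnegative.
\item Every affine map $\Z^d\to\Z^e$ extends continuously to $\Nil_d\to\Nil_e$, compatibly with composition. If the image of its linear part has finite index $C$, then it pulls null functions back to null functions and pushes $\lambda_d$ forward to a measure at most $C\lambda_e$.
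\end{enumerate}

We denote such an extension by the same formula as the affine map. Thus a point of $\Nil_2$ is written $(u,v)$ and its images in $\Nil$ are written $iu+jv$. For $m\in\Z$ and $z\in\Nil$ we have points $m+jz\in\Nil$ and $(m,z)\in\Nil_2$.

\begin{lemma}\label{lem:nil}\leavevmode
\begin{enumerate}
\item If $\varphi$ is continuous on $\Nil_2$, $f_1,\dots,f_r$ are bounded and measurable on $\Nil$, and $i_l,j_l$ are integers with $j_l\ne0$, then
\[
\E_{m\in\Z}\int\varphi(m,z)\prod_l f_l(i_lm+j_lz)\,d\lambda(z)=\int\varphi(u,v)\prod_l f_l(i_lu+j_lv)\,d\lambda_2.
\]
\item If $\lambda(M)>0$, then for every $N$ the set of $(u,v)\in\Nil_2$ with $u,u+v,\dots,u+Nv\in M$ has positive measure.
\end{enumerate}
\end{lemma}

\begin{proof}
For continuous $f_l$, (1) says that the iterated mean of a nilsequence on $\Z^2$ is its mean. This holds because its averages over rectangles with long sides are close to the mean. By (N2), replacing $f_l$ by a bounded $L^1$ approximation changes both integrals by a small amount, uniformly in $m$. This gives the general case.

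By (1), with the coordinates exchanged, the measure in (2) equals $\E_m\lambda(\bigcap_{l=0}^N(M-lm))$. This is positive by Furstenberg's multiple recurrence theorem \cite{F77}.
\end{proof}

\subsection{Uniform functions}

By a \emph{pronilsystem} we mean an orbit closure in a countable product of nilsystems. It is distal, minimal and uniquely ergodic. Continuous functions along its orbits are nilsequences, and every nilsequence on $\Z$ arises this way. Every ergodic measure on a countable product of nilsystems is carried by one orbit closure.

A bounded function on a system $(Y,\mu,T)$ is \emph{uniform} if all its Host--Kra seminorms vanish. We need three standard facts \cite{HK05,HK18,BHK}. The nonergodic cases follow by ergodic decomposition.

\begin{enumerate}[(U1)]
\item An ergodic system has a largest pronilsystem factor, and a bounded function is uniform if and only if it is orthogonal to this factor. In any system, uniform functions are orthogonal to all pronilsystem factors.
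\item Uniformity is preserved by passing to an extension, by replacing $T$ with $T^j$ for $j\ge1$, and by replacing $\mu$ with an invariant measure at most $C\mu$.
\item If $f_1$ is uniform, $f_2,\dots,f_r$ are bounded, and the integer $e_1$ differs from the integers $e_2,\dots,e_r$, then $n\mapsto\int\prod_l f_l\circ T^{e_ln}\,d\mu$ is null.
\end{enumerate}

A \emph{coordinate of speed $j\ge1$} on a system $(\Omega,P,S)$ is a measurable map $\xi$ into a space with an invertible transformation $R$, such that $\xi\circ S=R^j\circ\xi$.

\begin{lemma}\label{lem:speed}
Let $\xi_1,\dots,\xi_r$ be coordinates of speeds $j_1,\dots,j_r$, let $f_l$ be bounded functions and let $i_l$ be integers. Suppose $i_1/j_1\ne i_l/j_l$ for $l\ne1$, and $f_1(R^n\xi_1)$ is uniform for all $n$. Then $m\mapsto\int\prod_l f_l(R^{i_lm}\xi_l)\,dP$ is null.
\end{lemma}

\begin{proof}
Let $q$ be a common multiple of the speeds. For $m=m_0+qn$, the $l$th factor is $f_l(R^{i_lm_0}\xi_l)\circ S^{(qi_l/j_l)n}$. Apply (U3) on each residue class.
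\end{proof}

\section{Proof of the main theorem}

Fix $A$ and $O$ as in Theorem~\ref{thm:general}. We will build an increasing sequence $b_0<b_1<\cdots$ by forcing and read a solution off from it.

\subsection{A natural idea that is not enough}

One way to prove Theorem~\ref{thm:kmrr} is to choose one element at a time while keeping a certain measure positive \cite{KMRR3}. It is natural to force with the resulting finite sequences. But to make a computation diverge we need to search through the sequences which can be extended, and this property depends on a measure that $A$ need not compute.

The usual remedy, going back to Seetapun \cite{SS}, is to range over a compact class of guesses at the uncomputable object. If some guess allows no convergent computation, we adopt it as a further restriction. The difficulty is to know that a solution obeying the guess still exists inside $A$.

Our guesses will be stationary random sets. They can be combined by taking independent products, and Szemer\'edi's theorem will show that all guesses in a suitable class are compatible with $A$.

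\subsection{Two patterns}

A \emph{pattern} consists of a finite downward closed set $\I\subseteq\N^d$ and positive integer weights $c_0,\dots,c_{d-1}$. Write $\wt\alpha=\sum_i\alpha_ic_i$. We consider two patterns.
\begin{itemize}
\item The \emph{finite sums pattern} has $d=1$, $\I=\{0,\dots,5\}$ and $c_0=1$.
\item The \emph{sumset pattern} has $d=k$, $\I=\{0,1\}^k$ and weights chosen to satisfy (R) below.
\end{itemize}
\begin{enumerate}
\item[(R)] The numbers $\wt\beta$ for $\beta\in\I$ are distinct. The ratios $\wt\alpha/\wt\beta$, over pairs of nonzero $\alpha,\beta$ with $\alpha+\beta\in\I$, are also distinct, with the sole exception of $1/1=2/2$ in the finite sums pattern.
\end{enumerate}

For the finite sums pattern, (R) is checked by listing the ten pairs. For the sumset pattern, regard the weights as variables. If $\wt\alpha\wt{\beta'}=\wt{\alpha'}\wt\beta$ as polynomials, then unique factorization gives $\alpha=\alpha'$ or $\alpha=\beta$. The latter is impossible because $\alpha$ and $\beta$ have disjoint supports, so $(\alpha,\beta)=(\alpha',\beta')$. Thus (R) only asks the weights to avoid the zeros of finitely many nonzero polynomials.

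For a finite set $F$ of indices, let $\alpha(F)\in\N^d$ count its elements in each residue class modulo $d$, and let
\[
\Sigma(F)=\sum_{n\in F}c_{n\bmod d}\,b_n.
\]
Our goal is to find $t$ and $(b_n)$ with $t+\Sigma(F)\in A$ for all nonempty $F$ such that $\alpha(F)\in\I$. In the finite sums pattern we then take $B=\{b_n:n\in\N\}$. In the sumset pattern we take $B_{i+1}=\{c_ib_n:n\equiv i\bmod d\}$ and add $t$ to $B_1$. From now on, fix one of the two patterns.

\subsection{Tests}

\begin{definition}
A \emph{test of length $L$} is a shift invariant Borel probability measure $\nu$ on the space $\G_L$ of tuples $G=(G_0,\dots,G_L)$ of subsets of $\Z$. For finite $\tau\subseteq\Z$, let
\[
\nu[\tau]=\nu\{G: i\tau\subseteq G_i\text{ for all }i\le L\}.
\]
\end{definition}

We write $R$ for the shift $(G_i)\mapsto(G_i-1)$, and abbreviate $\nu[\{m\}]$ and $\nu[\{m,n\}]$ to $\nu[m]$ and $\nu[m,n]$. By Theorem~\ref{thm:leibman}, these functions have nil parts, which we call $\kappa_\nu\in C(\Nil)$ and $\kappa^{(2)}_\nu\in C(\Nil_2)$.

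Note that $\nu[\tau]$ decreases as $\tau$ grows. There are two operations on tests.
\begin{itemize}
\item Intersecting independent samples coordinatewise gives a test $\nu\wedge\nu'$ with $(\nu\wedge\nu')[\tau]=\nu[\tau]\nu'[\tau]$. If the lengths differ, first pad with copies of $\Z$. By (N1), $\kappa_{\nu\wedge\nu'}=\kappa_\nu\kappa_{\nu'}$.
\item Replacing $G_j$ by $\{n:n+i\tau\subseteq G_{i+j}\text{ for all }i\le L-j\}$ gives a test $\nu^\tau$ with $\nu^\tau[\sigma]=\nu[\tau\cup\sigma]$.
\end{itemize}

\begin{lemma}\label{lem:rec}
For all $\delta>0$ and $L$ there are $N$ and $\eta>0$ such that every test $\nu$ of length $L$ has the following properties.
\begin{enumerate}
\item If $m\in\Z$ and $\nu[m]\ge\delta$, then $\max_{1\le r\le N}\kappa_\nu(m+rz)\ge\eta$ for all $z\in\Nil$.
\item If $(u,v)\in\Nil_2$ and $\kappa_\nu(u)>\delta$, then $\max_{1\le r\le N}\kappa^{(2)}_\nu(u+rv,u)\ge\eta$.
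\end{enumerate}
\end{lemma}

\begin{proof}
By Szemer\'edi's theorem, choose $N$ so that every subset of $\{1,\dots,N\}$ of size at least $\delta N/2$ contains an arithmetic progression of length $L+2$. Let $\eta=\delta/(2N^2)$.

Suppose $\nu[m]\ge\delta$ and $h\in\Z$. Let $H$ be the event that $im\in G_i$ for all $i\le L$. With probability at least $\delta/2$, there are at least $\delta N/2$ values $n\in\{1,\dots,N\}$ with $R^{nh}G\in H$. There are at most $N^2$ progressions, so by invariance some $1\le r\le N$ satisfies $\nu(\bigcap_{j\le L}R^{-jrh}H)\ge\eta$. On this event $im+jrh\in G_i$ for all $i,j\le L$. Hence
\[
\max_{1\le r\le N}\nu[m+rh]\ \ge\ \max_{1\le r\le N}\nu[m+rh,m]\ \ge\ \eta.
\]
Taking nil parts in $h$, by (N1) and (N2), gives (1). For (2), take the nil part of the nonnegative function
\[
(m,h)\mapsto\max(\nu[m]-\delta,0)\cdot\Bigl(\max_{1\le r\le N}\nu[m+rh,m]-\eta\Bigr).\qedhere
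\]
\end{proof}

\subsection{A model for the large elements}

We next build a probability space describing how $A$ looks near sums of elements that we have not yet chosen.

A \emph{marking} of an ergodic system $(Y,\mu,T)$ on a compact metric space consists of a factor map $\pi$ onto a pronilsystem $Z$ which contains the largest pronilsystem factor, together with a base point $\zeta\in Z$. The map $n\mapsto T^n\zeta$ extends to a measure preserving map $\iota\colon\Nil\to Z$. Let $\mu_z$ be the conditional measure of $\mu$ on the fibre over $\iota(z)$. Then $T\mu_z=\mu_{z+1}$ for almost every $z$, and $\int\mu_z\,d\lambda=\mu$.

For bounded Borel $f$, the function $f^\flat=f-\E(f\mid\pi)$ is uniform by (U1). Suppose $z$ has law $\lambda$ and, given $z$, the point $x$ has law $\mu_{jz}$. Then the law of $x$ is $T^j$-invariant and at most $j\mu$, and
\begin{equation}\label{eq:flat}
f(x)-\mu_{jz}(f)=f^\flat(x)\quad\text{almost surely.}
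\end{equation}
By (U2), this function is uniform in any system having $(x,z)$, with the transformation $(x,z)\mapsto(T^jx,z+1)$, as a factor.

From now on let $Y=\{0,1\}^\Z$, let $T$ be the shift, let $a\in Y$ be the characteristic function of $A$, and let $E=\{x:x(0)=1\}$. The next lemma is a version of a device of Host and Kra \cite{HK09}, first used for sumsets by Host \cite{Host}.

\begin{lemma}\label{lem:anchor}
There is a marked ergodic measure $\mu$ on $(Y,T)$, with $\mu(E)>0$, having the following property. Suppose $U$ is clopen, $c\ge1$, and $K\colon\Z\to[0,1]$ has a nil part $\kappa$ with $\int\mu_{cz}(U)\kappa(z)\,d\lambda>0$. Then there are arbitrarily large $b$ with $T^{cb}a\in U$ and $K(b)>0$.
\end{lemma}

\begin{proof}
By the correspondence principle, there is an ergodic measure $\mu$ on the forward orbit closure of $a$ with $\mu(E)>0$. Let $\pi\colon Y\to Z$ be its largest pronilsystem factor, and let $\mu'$ be the law of $(x,\pi x)$. Choose $x$ in the forward orbit closure of $a$ so that $(x,\pi x)$ is generic for $\mu'$.

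Take an ultrafilter $p$ on $\N$ with $\lim_pT^na=x$. Since $Z$ is distal, $\lim_pT^n$ is a bijection of $Z$, by Ellis's theorem. Let the base point $\zeta$ be the preimage of $\pi x$. Then $(x,\pi x)$ lies in the forward orbit closure of $(a,\zeta)$. So there are intervals $I_N\subseteq\N$, with lengths tending to infinity, along which $(a,\zeta)$ is generic for $\mu'$.

Now write $\kappa(n)=F(T^nw)$, where $F$ is continuous on a pronilsystem $W$. Let $\theta$ be a subsequential limit of the uniform measures on the points $(T^{cb}a,T^{cb}\zeta,T^bw)$ with $cb\in I_N$. It is invariant under $T^c\times T^c\times T$. Its marginal on $Y\times Z$ is at most $c\mu'$, so $1_U^\flat$ is uniform for $\theta$ and therefore orthogonal to $F$. Its marginal on $Z\times W$ is the unique invariant measure on the orbit closure of $(\zeta,w)$. Hence
\[
\int1_U\otimes F\,d\theta=\int\mu_{cz}(U)\kappa(z)\,d\lambda>0.
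\]
Since $K-\kappa$ is null, the averages of $1_U(T^{cb}a)K(b)$ have a positive limit along intervals in $\N$ whose lengths tend to infinity.
\end{proof}

Fix this $\mu$ and its marking. The exception in (R) requires one more marked system.

\begin{lemma}\label{lem:pair}
There is a marked ergodic measure $\omega$ on $(Y\times Y,T\times T^2)$ such that, for almost every $z$, the marginals of $\omega_z$ are $\mu_z$ and $\mu_{2z}$.
\end{lemma}

\begin{proof}
The measure $\int\mu_z\times\mu_{2z}\,d\lambda$ is $T\times T^2$-invariant. Its first marginal is $\mu$. Its second marginal is a combination of the at most two $T^2$-ergodic components of $\mu$. The map $\pi\times\pi$ takes it to the invariant measure on the orbit closure $Z'$ of $(\zeta,\zeta)$ under $T\times T^2$. We may therefore choose an ergodic component $\omega$ whose marginals are at most $2\mu$ and which $\pi\times\pi$ takes to the same measure on $Z'$.

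Let $\pi'$ be the map onto the largest pronilsystem factor of $\omega$. The image of $\omega$ under $(\pi',\pi\times\pi)$ is ergodic, so it is carried by a pronilsystem. This pronilsystem projects onto $Z'$ by minimality. Use it to mark $\omega$, with a base point lying over $(\zeta,\zeta)$.

If $z$ has law $\lambda$ and $(x,x')$ has conditional law $\omega_z$, then $\pi x=\iota(z)$ and $\pi x'=\iota(2z)$ almost surely. So $f(x')-\mu_{2z}(f)=f^\flat(x')$. This function is uniform by (U2), and hence orthogonal to every continuous function of $z$ by (U1). Thus the second marginal of $\omega_z$ is $\mu_{2z}$. The first marginal is handled in the same way.
\end{proof}

Let $\Omega$ consist of the tuples $(z,(x_\beta)_{0\ne\beta\in\I})$ with $z\in\Nil$ and $x_\beta\in Y$. Let $S$ add $1$ to $z$ and apply $T^{\wt\beta}$ to $x_\beta$. We define an $S$-invariant measure $P$ under which $z$ has law $\lambda$, and write $P_z$ for its conditional measures.
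\begin{itemize}
\item In the sumset pattern, the $x_\beta$ are independent given $z$, with laws $\mu_{\wt\beta z}$.
\item In the finite sums pattern, given $z$, the pair $(x_1,x_2)$ has law $\omega_z$ and the pair $(x_2,x_4)$ has law $\omega_{2z}$. We take the relatively independent joining of these two systems over their common factor $(x_2,z)$. Then we adjoin $x_3$ and $x_5$ independently given $z$, with laws $\mu_{3z}$ and $\mu_{5z}$.
\end{itemize}
In both cases $x_\beta$ has conditional law $\mu_{\wt\beta z}$. Apart from the use of $\omega$, this construction is modelled on the measures of \cite{KMRR1,KMRR3}.

Lemma~\ref{lem:speed} and \eqref{eq:flat} give the following \emph{replacement rule} in any extension of $\Omega$. Consider, as a function of $m$, the probability of a conjunction of requirements $R^{im}\xi\in U$. The \emph{ratio} of such a requirement is $i$ divided by the speed of $\xi$. If the ratio of a requirement $T^{im}x_\beta\in U$ is shared by no other, we may replace its indicator by $\mu_{im+\wt\beta z}(U)$ at the cost of a null error. Similarly, if the ratio $1$ of a requirement $(T^mx_1,T^{2m}x_2)\in U$ is shared by no other, we may replace its indicator by $\omega_{m+z}(U)$. These are applications of Lemma~\ref{lem:speed} to the coordinates $(x_\beta,\wt\beta z)$ and $(x_1,x_2,z)$. The new factor has the same ratio as the old one, so the rule can be applied repeatedly.

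\begin{lemma}\label{lem:shift}
There is $t\in\N$ with $P(T^tx_\beta\in E\text{ for all }\beta\ne0)>0$.
\end{lemma}

\begin{proof}
The ratios $1/\wt\beta$ are distinct. So, as a function of $t$, the probability differs by a null function from $\int\prod_\beta\mu_{t+\wt\beta z}(E)\,d\lambda(z)$. This has positive mean by Lemma~\ref{lem:nil}, applied with $M=\{z:\mu_z(E)>0\}$.
\end{proof}

\subsection{Forcing with tests}

Fix $t$ as in Lemma~\ref{lem:shift}. For an increasing sequence $s=(b_0,\dots,b_{n-1})$ in $\N$ and $\beta\in\I$, define the clopen set
\[
U_\beta(s)=\bigcap\bigl\{T^{-t-\Sigma(F)}E:\ F\subseteq\{0,\dots,n-1\},\ 0\ne\alpha(F)+\beta\in\I\bigr\}.
\]
Call $s$ \emph{legal} if $a\in U_0(s)$. This says that all the required sums formed from $s$ lie in $A$, so legality is computable from $A$. For an increasing extension $s\cat\tau$ we have
\begin{equation}\label{eq:extend}
U_\beta(s\cat\tau)=\bigcap_FT^{-\Sigma(F)}U_{\alpha(F)+\beta}(s),
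\end{equation}
where $F$ ranges over sets of new indices with $\alpha(F)+\beta\in\I$. For such $F$, note that $\Sigma(F)\in\wt{\alpha(F)}\tau$. Let
\[
\rho_s(z)=P_z\bigl(x_\beta\in U_\beta(s)\text{ for all }\beta\ne0\bigr).
\]

\begin{definition}
A \emph{condition} is a pair $(s,\nu)$, where $s$ is legal, $\nu$ is a test, and $\int\rho_s\kappa_\nu\,d\lambda>0$. It is \emph{extended} by a condition $(s\cat\tau,\nu')$ if $\nu'[\sigma]\le\nu[\tau\cup\sigma]$ for all finite $\sigma$.
\end{definition}

By Lemma~\ref{lem:shift}, the empty sequence and the test with $G_0=\Z$ form a condition. Every condition $(s,\nu)$ has $\nu[\varnothing]>0$, because $\kappa_\nu\neq0$. Consequently, if we continue from $(s,\nu)$ and later reach a sequence beginning with $s\cat\tau$, then $\nu[\tau]>0$. This is how a test plays the role of a reservoir.

\begin{lemma}\label{lem:main}
For every condition $(s,\nu)$ there are a test $\nu^*$ of some length $L^*$, an integer $m$ and a rational $\delta>0$ with the following properties. Let $\K$ be the class of tests $\nu'$ of length $L^*$ such that $\nu'[m]\ge\delta$.
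\begin{enumerate}
\item If $s\cat\tau$ is legal and $\nu^*[\tau]>0$, then $(s\cat\tau,\nu^\tau)$ is a condition.
\item There is a number $b$ such that $s\cat b$ is legal and $\nu^*[b]>0$.
\item The test $\nu^*$ belongs to $\K$. For all $\nu',\nu''\in\K$, the pair $(s,\nu\wedge\nu'\wedge\nu'')$ is a condition.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U_\beta=U_\beta(s)$ and let $L$ be the length of $\nu$. We first find a test $\nu^*$ satisfying (1), and then prove
\begin{equation}\label{eq:key}
\int\rho_s\,\kappa_\nu\,\kappa_{\nu^*}\,d\lambda>0.
\end{equation}
Properties (2) and (3) will follow from this inequality.

\step{Adding the old test to the model.}
For a clopen set $C\subseteq\G_L^{L+1}$, let $z\mapsto\nu_z(C)$ be the nil part of
\[
n\mapsto\nu\{G:(G,R^nG,\dots,R^{Ln}G)\in C\}.
\]
It exists by Theorem~\ref{thm:leibman}, since $C$ is a finite disjoint union of products. By (N1), each $\nu_z$ is a finitely additive probability on the clopen sets, so it extends to a Borel measure. This measure is invariant under $R\times\dots\times R$, and $\mathrm{id}\times R\times\dots\times R^L$ takes it to $\nu_{z+1}$.

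Extend $\Omega$ by coordinates $G^0,\dots,G^L\in\G_L$ which, given $z$, have joint law $\nu_z$ and are independent of the $x_\beta$. Choose $w\ge1$ so large that $L/w$ is smaller than all the ratios in (R), and let the transformation act on $G^j$ by $R^{w+j}$. This gives a system $(\Omega^*,P^*,S^*)$ extending $\Omega$.

For finite $\tau\subseteq\Z$, let $D(\tau)$ be the event that
\begin{align}
T^nx_\beta&\in U_{\alpha+\beta}&&\text{whenever }\beta\ne0,\ \alpha+\beta\in\I,\ n\in\wt\alpha\tau,\label{eq:reqx}\\
0&\in(R^nG^j)_{i+j}&&\text{whenever }i+j\le L,\ n\in i\tau.\label{eq:reqG}
\end{align}
Given $z$, the probability of \eqref{eq:reqG} is exactly $\kappa_{\nu^\tau}(z)$. If $s\cat\tau$ is increasing, then by \eqref{eq:extend} the probability of \eqref{eq:reqx} is at most $\rho_{s\cat\tau}(z)$. Therefore
\begin{equation}\label{eq:D}
\int\rho_{s\cat\tau}\,\kappa_{\nu^\tau}\,d\lambda\ge P^*(D(\tau)).
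\end{equation}

\step{Turning the model into a test.}
The event $D(\tau)$ is a finite conjunction of requirements of the form ``$R^n\xi\in U$ for all $n\in i\tau$'', where $\xi$ is a coordinate of some speed $j$. Let $q$ be a common multiple of the speeds. Form the tower $\Omega^*\times\{0,\dots,q-1\}$, with the uniform measure on levels. Its transformation $\tilde S$ sends $(y,r)$ to $(y,r+1)$ for $r<q-1$, and $(y,q-1)$ to $(S^*y,0)$.

For $\xi$ of speed $j$, put $\tilde\xi(y,r)=R^{\lfloor rj/q\rfloor}\xi(y)$. Then $\tilde\xi\circ\tilde S^{q/j}=R\circ\tilde\xi$, and $\tilde\xi=\xi$ on the bottom level. Let $H_l$ be the intersection of the sets $\{\tilde\xi\in U\}$ over the requirements with $iq/j=l$. In addition, intersect $H_0$ with the bottom level. Let $L^*$ be the largest $l$ that occurs, and let $\nu^*$ be the law of
\[
\bigl(\{n:\tilde S^n\tilde y\in H_l\}\bigr)_{l\le L^*}
\]
for a random point $\tilde y$ of the tower.

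If $n\in i\tau$, then $(q/j)n\in(iq/j)\tau$. It follows that
\begin{equation}\label{eq:tower}
q\,\nu^*[\tau]\le P^*(D(\tau)),\quad\text{with equality if }|\tau|=1.
\end{equation}
Together with \eqref{eq:D}, this proves (1).

\step{Computing the nil part.}
Consider $D(\{m\})$ as $m$ varies over $\Z$. The requirements \eqref{eq:reqx} with $\alpha=0$ have ratio $0$, and the requirements \eqref{eq:reqG} have ratios at most $L/w$. By (R), the replacement rule applies to all the other requirements, once we combine the two with $(\alpha,\beta)=(1,1)$ and $(2,2)$ in the finite sums pattern.

Accordingly, let
\[
\Theta(m,z)=\prod_{\substack{\alpha,\beta\ne0\\ \alpha+\beta\in\I}}\mu_{\wt\alpha m+\wt\beta z}(U_{\alpha+\beta}),
\]
except that in the finite sums pattern those two factors are replaced by the single factor $\omega_{m+z}(U_2\times U_4)$. By \eqref{eq:tower} and conditional independence, $q\,\nu^*[m]$ differs by a null function from
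\[
\int\rho_s(z)\,\Theta(m,z)\,\kappa_{\nu^{\{m\}}}(z)\,d\lambda(z).
\]

For fixed $m$, (N1) gives
\[
\int\bigl|\kappa_{\nu^{\{m\}}}(z)-\kappa^{(2)}_\nu(m,z)\bigr|\,d\lambda(z)=\E_n\bigl|\nu[m,n]-\kappa^{(2)}_\nu(m,n)\bigr|.
\]
The right side is null in $m$, because the function being averaged is null on $\Z^2$. So we may replace $\kappa_{\nu^{\{m\}}}(z)$ by $\kappa_\nu^{(2)}(m,z)$. Multiplying by a nilsequence $\varphi(m)$, taking means and using Lemma~\ref{lem:nil}(1), we obtain
\begin{equation}\label{eq:formula}
q\int\varphi\,\kappa_{\nu^*}\,d\lambda=\int\varphi(u)\,\rho_s(v)\,\Theta(u,v)\,\kappa^{(2)}_\nu(u,v)\,d\lambda_2.
\end{equation}
By $L^1$ approximation, this holds for all bounded measurable $\varphi$. Take $\varphi=\rho_s\kappa_\nu$.

\step{The integral is positive.}
Choose $\delta_0>0$ so that $M=\{\rho_s>0\}\cap\{\kappa_\nu>\delta_0\}$ has positive measure. After discarding a set of measure zero, every $z\in M$ satisfies $\mu_{\wt\gamma z}(U_\gamma)>0$ for all nonzero $\gamma\in\I$. In the finite sums pattern we may also assume $\omega_{2z}(U_2\times U_4)>0$, since $\omega_{2z}$ is the conditional law of $(x_2,x_4)$. This is the reason for using the same joining twice in the definition of $P$.

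Let $Q$ be an even common multiple of the nonzero $\wt\gamma$. Take $N$ from Lemma~\ref{lem:rec} for $\delta_0$ and $L$. By Lemma~\ref{lem:nil}(2), the set of $(u,v)$ with $u+lv\in M$ for all $0\le l\le NQ$ has positive measure. By Lemma~\ref{lem:rec}(2), there is $1\le r\le N$ such that $\kappa^{(2)}_\nu(u+rQv,u)>0$ on a subset of positive measure.

For $(u,v)$ in this subset, evaluate the integrand of \eqref{eq:formula} at $(u+rQv,u)$. Both coordinates are in $M$. With $\gamma=\alpha+\beta$, we have
\[
\wt\alpha(u+rQv)+\wt\beta u=\wt\gamma\Bigl(u+\frac{rQ\wt\alpha}{\wt\gamma}\,v\Bigr),
\]
and the point in parentheses on the right is in $M$. Likewise $(u+rQv)+u=2(u+\frac{rQ}2v)$ is twice a point of $M$. So every factor of the integrand is positive. By (N2), the integrand is positive on a set of positive measure. This proves \eqref{eq:key}.

\step{Adding an element.}
Let $e$ be the unit vector corresponding to the next index after $s$, and let $c=\wt e$. By \eqref{eq:extend}, for large $b$ the sequence $s\cat b$ is legal if and only if $T^{cb}a\in U_e$. Since $\rho_s(z)\le\mu_{cz}(U_e)$, inequality \eqref{eq:key} lets us apply Lemma~\ref{lem:anchor} with $K(b)=\nu^*[b]$. This proves (2).

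\step{Choosing the compact class.}
By \eqref{eq:key}, there is a rational $\delta>0$ such that
\[
M'=\{\rho_s\kappa_\nu>0\}\cap\{\kappa_{\nu^*}>2\delta\}
\]
has positive measure. Take $N'$ from Lemma~\ref{lem:rec} for $\delta^2$ and $L^*$, and let
\[
J(m)=\lambda\{z:m+rz\in M'\text{ for all }1\le r\le N'\}.
\]
By both parts of Lemma~\ref{lem:nil}, the function $m\mapsto J(m)\max(\kappa_{\nu^*}(m)-2\delta,0)$ has positive mean. Since $\nu^*[m]-\kappa_{\nu^*}(m)$ is null, we can fix an integer $m$ with $J(m)>0$ and $\nu^*[m]\ge\delta$. Thus $\nu^*\in\K$.

If $\nu',\nu''\in\K$, then $(\nu'\wedge\nu'')[m]\ge\delta^2$. By Lemma~\ref{lem:rec}(1), for every $z$ the function $\kappa_{\nu'\wedge\nu''}$ is positive at one of the points $m+rz$ with $1\le r\le N'$. Since $J(m)>0$, (N2) shows that it is positive on a subset of $M'$ of positive measure. Hence $\int\rho_s\kappa_\nu\kappa_{\nu'\wedge\nu''}\,d\lambda>0$, which proves (3).
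\end{proof}

\subsection{The proof}

The class $\K$ is specified by finitely much information, however complicated $\nu^*$ may be. This is what lets us control computations. The use of two incompatible guesses below is adapted from Liu \cite{Liu}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We build a countable descending sequence of conditions, and let $\mathbf b$ be the union of their first coordinates. By Lemma~\ref{lem:main}(1) and (2), we can ensure that $\mathbf b$ is infinite. It then yields a solution, computable from $\mathbf b$. It remains to show that, below any condition $(s,\nu)$, we can deal with one Turing functional $\Phi$ and one of the given functions. Take $\nu^*$ and $\K$ from Lemma~\ref{lem:main}.

A member of $\K$ is an assignment of numbers in $[0,1]$ to clopen sets which satisfies a computable list of rational linear constraints. Each equation $\nu'[\tau]=0$ is another such constraint. By compactness, a list of constraints is unsatisfiable if and only if some finite part is, and the satisfiability of a finite part is decidable. So if an $O$-c.e.\ list of equations $\nu'[\tau]=0$ has no solution in $\K$, we can use $O$ to find a finite part with no solution.

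\step{Avoiding completions of $f_i$.}
For $n\in\N$ and $v\in\{0,1\}$, let $\K_{n,v}$ consist of those $\nu'\in\K$ such that $\nu'[\tau]=0$ whenever $s\cat\tau$ is legal and $\Phi(O\oplus s\cat\tau,n)\!\downarrow\,=v$.

First suppose that for some $n$ there are $\nu'\in\K_{n,0}$ and $\nu''\in\K_{n,1}$. Extend to $(s,\nu\wedge\nu'\wedge\nu'')$. Every initial segment $s\cat\tau$ of $\mathbf b$ will have $\nu'[\tau]\nu''[\tau]>0$. So $\Phi(O\oplus\mathbf b,n)$ will be neither $0$ nor $1$.

Otherwise $O$ computes a total function $v$ such that $\K_{n,v(n)}$ is empty for every $n$. This function is not a completion of $f_i$, so there is $n$ with $f_i(n)\!\downarrow\,\ne v(n)$. Since $\nu^*\notin\K_{n,v(n)}$, there is a legal $s\cat\tau$ with $\nu^*[\tau]>0$ and $\Phi(O\oplus s\cat\tau,n)=v(n)$. Extend to $(s\cat\tau,\nu^\tau)$.

\step{Preserving the hyperimmunity of $g_i$.}
Let $\K_n$ consist of those $\nu'\in\K$ such that $\nu'[\tau]=0$ whenever $s\cat\tau$ is legal and $\Phi(O\oplus s\cat\tau,n)$ converges. If some $\K_n$ has a member $\nu'$, then $(s,\nu\wedge\nu'\wedge\nu')$ forces divergence at $n$.

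Otherwise, for each $n$ we can $O$-computably find finitely many legal extensions $s\cat\tau$, all giving convergence at $n$, such that each member of $\K$ is positive on one of these $\tau$. Let $h(n)$ be the largest of their outputs. There is $n$ with $h(n)<g_i(n)$. For this $n$, choose one of these $\tau$ with $\nu^*[\tau]>0$ and extend to $(s\cat\tau,\nu^\tau)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rm}]
Take a $\Delta^0_2$ set $H$ such that the principal functions of $H$ and its complement are both hyperimmune. Apply Theorem~\ref{thm:general} repeatedly to build a Turing ideal containing solutions to all its instances, while avoiding PA degree and keeping these two functions hyperimmune. Weak K\"onig's lemma fails in this ideal. The ideal also contains no infinite subset of $H$ or its complement. So it contains no infinite homogeneous set for the stable coloring given by a computable approximation to $H$.

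For $k\ge2$, a solution to either part of Theorem~\ref{thm:kmrr} computes infinite sets $B,C$ with $B+C\subseteq A$. By Proposition~\ref{prop:low} below, both parts therefore fail in any $\omega$-model of $\WKL$ consisting of low sets.
\end{proof}

\section{The main theorem is sharp}

We show that Theorem~\ref{thm:main} fails with six summands, that it fails if $A$ is allowed to compute $X$, and that its solutions cannot always be taken to be computable from $A$.

\subsection{Six summands}

We will build a function into $\F_2$ which behaves as though doubling and tripling did not commute. A sum of six nearly equal terms can be reached by these operations in either order. This will prevent a solution from having many small congruent elements, and its sparsity will reveal $0'$.

Define $\chi_l\colon\{1,2,3\}\to\F_2$ by $\chi_l(1)=0$ and
\[
(\chi_l(2),\chi_l(3))=\begin{cases}(1,0)&\text{if $l$ is odd,}\\(0,1)&\text{if $l$ is even.}\end{cases}
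\]
We need a simple form of Rokhlin's lemma for commuting endomorphisms; compare \cite{AC}.

\begin{lemma}\label{lem:rokhlin}
Uniformly in $l$, we can compute a positive integer $D_l$, a function $g_l\colon\R/\Z\to\F_2$ and a set $W_l\subseteq\R/\Z$ of measure at least $1-2^{-l-2}$ with the following properties. Both $g_l$ and $1_{W_l}$ are constant on each arc $[i/D_l,(i+1)/D_l)$, and
\[
g_l(px+y)=g_l(x)+\chi_l(p)\quad\text{for }x\in W_l,\ p\in\{1,2,3\},\ |y|\le1/D_l.
\]
\end{lemma}

\begin{proof}
These properties are decidable, so it is enough to prove existence. Take $M$ large. Divide the circle into so many equal arcs that, for $x$ outside a set of small measure, the points $2^i3^jx$ with $0\le i,j\le M$ lie in distinct arcs. Put a uniformly random linear order on the arcs. For each $x$, let $(i,j)\in[0,M-1]^2$ be the pair for which $2^i3^jx$ lies in the least arc, breaking ties lexicographically. Set $g(x)=i\chi_l(2)+j\chi_l(3)$.

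For $x$ outside the exceptional set, the least arc over $[0,M]^2$ comes from $[1,M-1]^2$ with probability $1-O(1/M)$. In that case, doubling $x$ lowers $i$ by one and tripling $x$ lowers $j$ by one, so $g(px)=g(x)+\chi_l(p)$ for $p=2,3$. Fix an order for which these equations hold outside a set of measure less than $2^{-l-3}$.

The functions $g(px)$ are step functions with rational breakpoints. Take $D_l$ to be a large common multiple of the denominators, and also discard the arcs within distance $2/D_l$ of a breakpoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Let $h_l[s]$ be $l+1$ plus the last stage up to $s$ at which a number at most $l$ enters $0'$, taking this stage to be $0$ if there is none. This is nondecreasing in both $l$ and $s$. Put $q_{-1}[s]=1$ and
\[
q_l[s]=8D_l\,h_l[s]\,q_{l-1}[s],\qquad f_l^s(n)=g_l(n/q_l[s]).
\]
Write $h_l$, $q_l$ and $f_l$ for the limits as $s\to\infty$. All of them have settled by stage $h_l$. In particular, any upper bound on $h_l$ lets us compute $q_l$ and $0'\cap[0,l]$.

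\step{Building $A$.}
Call $n$ \emph{$s$-good} if $n/q_l[s]\in W_l$ for all $l\le s$. At least half of the residues modulo $q_s[s]$ are $s$-good. Let
\[
V^s(n)=\sum_{l<s}f^s_l(n)f^s_{l+1}(n)\in\F_2,
\]
and let $\varepsilon_s$ be a value that $V^s$ takes on at least half of the $s$-good residues.

Divide $\N$ into consecutive intervals $I_0,I_1,\dots$ with $|I_s|=(s+1)(q_s[s]+q_{s+1}[s+1])$. Let $A\cap I_s$ consist of the $s$-good $n\in I_s$ with $V^s(n)=\varepsilon_s$, omitting the first $s$ and the last $s$ points of $I_s$. Then $A$ is computable and has lower density at least $1/4$.

By Lemma~\ref{lem:rokhlin}, if $n\in A\cap I_s$, $l\le s$ and $p\in\{1,2,3\}$, then
\begin{equation}\label{eq:dilate}
f^s_l(n')=f_l^s(n)+\chi_l(p)\quad\text{if }n'\equiv pn+y\pmod{q_l[s]}\text{ with }|y|\le8h_l[s].
\end{equation}

\step{Decoding $0'$.}
Suppose $t+\FS_k(B)\subseteq A$ with $k\ge6$. Set aside $k-1$ elements of $B$. By adding some of them to $t$, we get integers $t_1,\dots,t_6$ such that the remaining set, still called $B$, satisfies $t_i+\FS_i(B)\subseteq A$ for $1\le i\le6$. Choose an odd $e$ with $h_{e+1}\ge\max_i|t_i|$. Let $B'$ be an infinite intersection of $B$ with one residue class modulo $q_{e+1}$.

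\begin{claim*}
For $r\ge e+2$, no four distinct elements of $B'\cap[0,h_r]$ are congruent modulo $q_{r-1}$.
\end{claim*}

Given the claim, the $(3q_{r-1}+1)$st element of $B'$ exceeds $h_r$. So from $q_{r-1}$ and $B'$ we can compute $q_r$ and $0'\cap[0,r]$. Starting from the fixed number $q_{e+1}$, this shows that $B$ computes $0'$.

\step{Proving the claim.}
Suppose $b_1,\dots,b_4$ are four such elements. Choose distinct $y_1,y_2,y_3\in B'$ which are congruent modulo $q_r$. For $0\le i\le4$ and $1\le j\le3$ with $i+j\le6$, let
\[
n_{ij}=t_{i+j}+b_1+\dots+b_i+y_1+\dots+y_j\in A.
\]
Take the $y_j$ larger than $h_r$ and so large that all these numbers lie in intervals $I_s$ with $s\ge8h_r$. Then $f_l^s=f_l$ for $l\le r$.

We have $|n_{ij}-n_{0j}|\le6h_r$. So $n_{ij}$ and $n_{0j}$ lie in the same $I_s$, and $V^s$ takes the same value at both. By \eqref{eq:dilate} with $p=1$, so does $f^s_l$ for each $r\le l\le s$. Writing $V=\sum_{l<r}f_lf_{l+1}$, we conclude that
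\begin{equation}\label{eq:same}
V(n_{ij})=V(n_{0j})\qquad\text{and}\qquad f_r(n_{ij})=f_r(n_{0j}).
\end{equation}

Now let $(p,i)$ be one of $(2,0)$, $(2,2)$, $(3,0)$, $(3,1)$, and put $n=n_{i1}$ and $n'=n_{pi,p}$. For $e<l<r$, the $b$'s are congruent to each other modulo $q_l$, as are the $y$'s. Hence $n'-pn$ is congruent to $t_{p(i+1)}-pt_{i+1}$, which has absolute value at most $4h_l$. For $l=r$, the $y$'s still cancel and the $b$'s contribute at most a further $4h_r$. So \eqref{eq:dilate} gives
\begin{equation}\label{eq:levels}
f_l(n')=f_l(n)+\chi_l(p)\qquad\text{for }e<l\le r.
\end{equation}

Let $V_e=\sum_{l\le e}f_lf_{l+1}$. Expand $V(n')+V(n)$ using \eqref{eq:levels}. Since $\chi_l\chi_{l+1}=0$ and $\chi_{l-1}=\chi_{l+1}$, the sum telescopes:
\begin{equation}\label{eq:tele}
V(n')+V(n)=V_e(n')+V_e(n)+\chi_{e+2}(p)f_{e+1}(n)+\chi_{r-1}(p)f_r(n).
\end{equation}
By \eqref{eq:same}, for fixed $p$ neither the left side nor the last term depends on $i$.

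The functions $V_e$ and $f_{e+1}$ have period $q_{e+1}$. Since all elements of $B'$ are congruent modulo $q_{e+1}$, their values at $n_{ij}$ depend only on $i+j$. Call these values $v_{i+j}$ and $\phi_{i+j}$. As $e$ is odd, $\chi_{e+2}(2)=1$ and $\chi_{e+2}(3)=0$. Comparing the two instances of \eqref{eq:tele} for $p=2$, and then the two for $p=3$, gives
\[
v_6+v_3+\phi_3=v_2+v_1+\phi_1,\qquad v_6+v_2=v_3+v_1.
\]
Adding these equations gives $\phi_3=\phi_1$. But \eqref{eq:levels}, with $(p,i)=(3,0)$ and $l=e+1$, gives $\phi_3=\phi_1+1$. This contradiction proves the claim.
\end{proof}

\subsection{Dense sets of arbitrary complexity}

The direct analogue of the theorem of \cite{HLL} fails already for $B+C$, and we can say exactly how far it fails. For related constructions which limit the growth of the summands, see Hern\'andez and Hetzel \cite{HH} and Moreira and Versteegen \cite{MV}.

\begin{proposition}\label{prop:hyp}
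A set $X$ is hyperarithmetic if and only if there is a set $A$ of positive lower density such that $B\oplus C$ computes $X$ for all infinite $B,C$ with $B+C\subseteq A$.
\end{proposition}

\begin{proof}
We use two classical facts \cite{J68,Sol}. If $X$ is hyperarithmetic, there is a function $g$ such that every function dominating $g$ computes $X$. If $X$ is not hyperarithmetic, every infinite set has an infinite subset which does not compute $X$.

In the second case, take any $A$ of positive lower density and any solution $B=\{b_n\}$, $C=\{c_n\}$. Apply the fact to the set of codes for pairs $(b_n,c_n)$. The projections of the resulting subset form a solution which does not compute $X$.

In the first case, choose $N_i\ge\max(g(i),i^3)$ for $i\ge1$, with $N_{i+1}\ge2N_i$. Put $n\in[N_i,N_{i+1})$ into $A$ if the fractional part of $n/i$ lies in $[0.4,0.6]$. Then $A$ has density $1/5$. Suppose $B+C\subseteq A$. From $B\oplus C$, compute a sequence $x_0,x_1,\dots$ taken alternately from $B$ and $C$, with $x_{n+1}>2x_n$.

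Suppose $i$ is large and $x_n,x_{n+1},x_{n+2}$ all lie in $[N_i,N_{i+1})$. Adding $\min B$ or $\min C$, as appropriate, to $x_n$ and $x_{n+1}$ gives elements of $A$ in the same interval. So the fractional parts of $x_n/i$ and $x_{n+1}/i$ lie in $[0.39,0.61]$. But then $x_n+x_{n+1}$, which also lies in this interval, is not in $A$. Thus almost every interval contains at most two terms, and $i\mapsto x_{3i}$ dominates $g$.
\end{proof}

\subsection{Solutions need not be computable}

Csima, Dzhafarov, Hirschfeldt, Jockusch, Solomon and Westrick \cite{CDHJSW} showed that Hindman's theorem for sums of exactly two elements has a computable instance with no $\Sigma^0_2$ solution. For dense sets, a covering argument in the style of Lorentz \cite{Lor} gives a similar conclusion.

\begin{proposition}\label{prop:low}
There is a computable set $A$ of positive lower density such that if $B,C$ are infinite and $B+C\subseteq A$, then $B$ is not $\Sigma^0_2$.
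\end{proposition}

\begin{proof}
Let $p_e=2^{-e-3}$, and compute $j_e$ with $(1-p_e)^{j_e}\le p_e$. For any $j_e$-element set $F\subseteq\Z/s\Z$, there is a set of density at most $2p_e$ meeting every translate of $F$. To see this, select each residue with probability $p_e$ and add one point from each translate that was missed.

Let $F_e$ consist of the first $j_e$ elements enumerated into the $e$th $0'$-c.e.\ set, if there are that many. Let $F_e[s]\subseteq[0,s)$ be a computable guess, either undefined or of size $j_e$, which is eventually correct when $F_e$ exists.

To form $A$, remove from each interval $[s^3,(s+1)^3)$ its last $s$ points. Also remove from it, for each $e<s$ with $F_e[s]$ defined, a set of period $s$ and density at most $2p_e$ meeting every translate of $F_e[s]$. Then $A$ is computable and has lower density at least $1/2$. If $F_e$ exists, no sufficiently large translate of it is contained in $A$. Every infinite $\Sigma^0_2$ set contains some $F_e$, so the result follows.
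\end{proof}

\subsection{Open questions}

Theorem~\ref{thm:six} gives a lower bound on the strength of the density finite sums theorem. We have not proved a matching upper bound.

\begin{question}
Is the density finite sums theorem provable in $\ACA$?
\end{question}

Our results also do not distinguish among the theorems covered by Corollary~\ref{cor:rm}.

\begin{question}
Over $\RCA$, does the $B+C$ theorem imply the $B+B+t$ theorem, or the existence of threefold sumsets in dense sets?
\end{question}

\end{document}
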